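\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Free}{Free}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LG}{\mathcal{L}G}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fin}{\mathcal{P}_{I,\mathrm{fin}}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\Vect}{\mathsf{Vect}}
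\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\cat}{\mathsf{DGCat}}
\newcommand{\prst}{\mathsf{Pr}^{\mathrm{L}}_{\mathrm{st}}}

\title{A colimit presentation of $\D(G(K))$ via abstract blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simply connected semisimple group in characteristic zero, Tao and Travkin expressed the convolution category of $\D$-modules on the loop group as the monoidal colimit of the convolution categories of the standard parahoric subgroups. We give a short proof. The loop group is itself the colimit of these subgroups, once Zariski squares and abstract blow-up squares are forced to be pushouts. This follows from the contractibility of the Bruhat--Tits building, by an induction on dimension which passes to function fields. The argument needs no hypercovers, galleries, Schubert cells, or module categories.
\end{abstract}

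\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper reproves the main theorem of~\cite{TT}. We recall its topological prototype in~\ref{intro1}. In~\ref{intro2} we state the theorem and outline our argument, and in~\ref{intro3} we compare the argument with earlier ones.

\subsection{Colimit presentations from contractibility}\label{intro1}

Let $\Gamma$ be a group, and let $\Gamma_J$ be subgroups indexed by a poset with a least element. Suppose that the homotopy colimit $\colim_J \Gamma/\Gamma_J$ is contractible. Dividing by $\Gamma$ gives $\colim_J B\Gamma_J \simeq B\Gamma$, and taking loops shows that $\Gamma$ is the colimit of the $\Gamma_J$ among homotopy-coherent groups. For Kac--Moody groups with the analytic topology, this argument is due to Kitchloo~\cite[Thm.~4.2.3]{Ki}, and the contractibility can be found in~\cite[Thm.~2.16]{Mi}. It is recalled as motivation in~\cite[1.1]{TT}.

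The same argument makes sense in any $\infty$-topos. We will run it in one in which the building is contractible and on which $\D$-modules are defined.

\subsection{The main theorem}\label{intro2}

Fix an algebraically closed field $k$ of characteristic zero and a simply connected semisimple $k$-group $G$. Write $\LG$ for the loop group, $I$ for the affine Dynkin diagram, and $\fin$ for the poset of subsets $J \subset I$ which generate a finite Weyl group. To $J \in \fin$ corresponds a standard parahoric subgroup $\bP_J$. The categories $\D(\bP_J)$ and $\D(\LG)$ are monoidal under convolution.

\begin{thm*}[\ref{main}; {\cite[Thm.~5.3.1]{TT}}]
The $*$-pushforward functors induce an equivalence
\[
\colim_{J \in \fin} \D(\bP_J) \simeq \D(\LG).
\]
The colimit may be formed in monoidal DG-categories or in monoidal presentable stable $\infty$-categories.
\end{thm*}

\subsubsection{Outline of the proof}
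Call a presheaf of spaces a \emph{sheaf} if it satisfies excision for Zariski squares and for abstract blow-up squares. There are three steps.
\begin{enumerate}[label=(\arabic*)]
\item A colimit of proper schemes becomes a point after sheafification as soon as its points over every field form a contractible space (Proposition~\ref{criterion}). The field-valued points of $\colim_J \LG/\bP_J$ are Bruhat--Tits buildings, so this colimit becomes a point.
\item By the argument of~\ref{intro1}, we get $\LG \simeq \colim_J \bP_J$ as sheaves of monoids (Theorem~\ref{group}).
\item The functor $\D$ is monoidal and satisfies excision (Lemma~\ref{excision}), so it preserves this colimit.
\end{enumerate}

\subsection{Relation to earlier work}\label{intro3}

\subsubsection{Other proofs}
The proof in~\cite{TT} expands the monoidal colimit into a diagram of Bott--Samelson varieties. It then identifies a category of galleries with a path space (Sections~2 and~3 there) and establishes a generalized hyperdescent theorem (Section~4 there). Step (2) above makes the galleries unnecessary, and steps (1) and (3) replace hyperdescent. Another proof by the same authors~\cite{TT2} uses a Reedy-type induction over a category of Demazure varieties.

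The shortest earlier argument that we know is due to Li, Nadler, Varshavsky and Yun~\cite{LNVY}, who describe its core as a special case of forthcoming work of Dhillon, Varshavsky and Yang. It is written for Hecke categories, and more generally for a monoidal category $\mc H$ with a recollement indexed by the Weyl group and a tensor product formula on each stratum. They translate the theorem into a statement about module categories $\mc N$, filter $\colim_J \mc H \otimes_{\mc H_J} \mc N$ using the Bruhat order, and add one cell at a time by means of descent sets. In effect, they reprove the contractibility of the building with coefficients in $\mc N$.

None of those steps occurs below. The building enters only through the classical fact that it is a contractible space, and the one calculation with $\D$-modules does not involve $G$. We also obtain a statement about $\LG$ itself, independent of any theory of coefficients. On the other hand, \cite{TT2} and~\cite{LNVY} prove the colimit theorem for the affine Hecke category, which we do not address.

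\subsubsection{Sources of the ideas}
That $\colim_J \LG/\bP_J$ looks like a point to $\D$-modules is a theorem of Varshavsky. The idea of deducing this from field-valued points belongs to Tao and Travkin; see~\cite[Thm.~5.1.1]{TT}. Our topology is the rh-topology of Goodwillie and Lichtenbaum~\cite{GL}, handled with Voevodsky's cd-structures~\cite{Vo}. Proposition~\ref{criterion} is an elementary instance of the known principle that such sheaves can be tested on valuation rings~\cite{GL,EHIK}. We prove it directly. The device of combining induction on dimension with a colimit over modifications is familiar from $K$-theory; see for example~\cite{KST}. Excision for $\D$-modules is well known and is also used in~\cite{TT2}. We include a proof of the form that we need.

\subsection{Notations and conventions}

Limits and colimits are $\infty$-categorical, so a colimit of sets is formed in $\Spaces$. We write $\PSh(\sC)$ for presheaves of spaces on $\sC$, with the cartesian monoidal structure. A functor from $\sC$ to a cocomplete $\infty$-category and its colimit-preserving extension to $\PSh(\sC)$ are denoted by the same letter. Schemes and ind-schemes are identified with their functors of points. All our test schemes are quasi-compact, so an ind-scheme $\bigcup_n Y_n$ is the colimit of the $Y_n$ as a presheaf. Finally, $\prst$ is the $\infty$-category of presentable stable $\infty$-categories, and $\cat$ consists of the $\Vect$-modules in it.

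\section{Sheaves for abstract blow-ups}

The group $G$ plays no role in this section.

\subsection{The site}

\subsubsection{Definition}\label{site}
Let $\sS$ be the category of $k$-schemes of the form $X = \lim_n X_n$, where $X_0 \leftarrow X_1 \leftarrow \cdots$ is a tower of separated finite type schemes with smooth affine surjective transition maps. It is essentially small, has finite products, and contains the category $\Prop$ of proper $k$-schemes. A scheme which is separated and finitely presented over such an $X$ is pulled back from some $X_n$ \cite[8.8.2, 8.10.5]{EGA}, so it again lies in $\sS$.

A cartesian square of finitely presented maps in $\sS$
\begin{equation}\tag{$Q$}\label{square}
\begin{tikzcd}
E \ar[r, "i'"] \ar[d, swap, "f'"] & X' \ar[d, "f"] \\
A \ar[r, "i"] & X
\end{tikzcd}
\end{equation}
is \emph{distinguished} if it is of one of two types:
\begin{enumerate}
\item[(Z)] $i$ and $f$ are open embeddings which cover $X$.
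\item[(B)] $i$ is a closed embedding, $f$ is proper, and $f$ is an isomorphism over $X \smallsetminus A$.
\end{enumerate}
In both cases, $f$ identifies $X' \smallsetminus E$ with $X \smallsetminus A$.

\subsubsection{Definition}
Let $\sC$ be $\sS$ or $\Prop$. A functor on $\sC$ is \emph{excisive} if it sends the empty scheme to an initial object and the distinguished squares in $\sC$ to pushouts. A presheaf is a \emph{sheaf} if it is excisive as a functor $\sC \to \Spaces^{\mathrm{op}}$.

Thus the sheaves are the local objects for a set of maps of presheaves: the maps $A \sqcup_E X' \to X$, and the map from the initial presheaf to the empty scheme. By~\cite[Prop.~5.5.4.15]{HTT}, the inclusion $\Shv(\sC) \subset \PSh(\sC)$ has a left adjoint $\mc X \mapsto \mc X^\sharp$, and the unit maps lie in the strongly saturated class generated by this set. The maps inverted by a colimit-preserving functor form a strongly saturated class. Therefore:
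\begin{itemize}
\item[$(\star)$] If $\Phi$ is an excisive functor from $\sC$ to a cocomplete $\infty$-category, then $\Phi(\mc X) \to \Phi(\mc X^\sharp)$ is an equivalence for all $\mc X \in \PSh(\sC)$.
\end{itemize}

\begin{lem}\label{topos}
The sheaves on $\sS$ are those of a Grothendieck topology, in which every finite cover by quasi-compact opens is a covering. In particular, $\Shv(\sS)$ is an $\infty$-topos and $(-)^\sharp$ preserves finite limits.
\end{lem}

\begin{proof}
We use Voevodsky's formal criterion, in the version~\cite[Thm.~3.2.5]{AHW}. It concerns a small category with a strictly initial object, and a class of cartesian squares~\eqref{square} with the following properties. The class is stable under base change, each $i$ is a monomorphism, and for each square in the class, the square formed by
\[
E \times_A E \longrightarrow X' \times_X X' \xleftarrow{\ \Delta\ } X'
\]
is also in the class. The conclusion is that a presheaf is excisive if and only if it satisfies descent for the covering sieves of the topology generated by the families $\{i,f\}$ and the empty cover of $\emptyset$.

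For distinguished squares, only the last property needs comment. In type (Z), $\Delta$ is an isomorphism. In type (B), $\Delta$ is a finitely presented closed embedding which is an isomorphism away from $E \times_A E$. Finite open covers are obtained by composing covers of type (Z). The last sentence of the lemma is~\cite[Prop.~6.2.2.7]{HTT}.
\end{proof}

\subsection{A criterion for contractibility}

\begin{prop}\label{criterion}
Let $(Y_c)$ be a small diagram of ind-proper ind-schemes over $k$. Suppose that $\colim_c Y_c(F)$ is contractible for every field $F \supseteq k$. Then $\colim_c Y_c^\sharp \simeq \pt$ in $\Shv(\sS)$.
\end{prop}

\begin{proof}
Form $\mc X := \colim_c Y_c$ in $\PSh(\Prop)$, and let $\mc Y \in \Shv(\Prop)$ be its sheafification. It suffices to show that $\mc Y \simeq \pt$. Indeed, the functor $\Phi : \Prop \to \Shv(\sS)$ given by $Y \mapsto Y^\sharp$ is excisive, so $(\star)$ then gives $\colim_c Y_c^\sharp \simeq \Phi(\mc X) \simeq \Phi(\mc Y) \simeq \pt$.

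For a field $F \supseteq k$, define $\ev_F : \Prop \to \Spaces$ by $Y \mapsto Y(F)$. This functor is also excisive, because in a distinguished square the injections $E(F) \to X'(F)$ and $A(F) \to X(F)$ have the same complement. Hence $(\star)$ gives
\begin{equation}\label{e1}
\ev_F(\mc Y) \simeq \ev_F(\mc X) \simeq \colim_c Y_c(F) \simeq \pt.
\end{equation}

We show that $\mc Y(X) \simeq \pt$ for every proper scheme $X$, by induction on $\dim X$ and then by noetherian induction on $X$. The empty scheme is covered by the definition of a sheaf. If $X$ is not reduced, take $A = X_{\mathrm{red}}$ and $X' = \emptyset$. If $X$ is reduced and reducible, write it as the union of two smaller closed subschemes $A$ and $X'$. In each case we get a square of type (B), and the inductive hypothesis for its other three corners gives $\mc Y(X) \simeq \pt$.

Now let $X$ be integral, with function field $F$. A \emph{modification} is a proper birational map $X' \to X$ with $X'$ integral. Up to isomorphism, the modifications form a cofiltered poset, since any two are dominated by the closure of the generic point in their fiber product. For every proper scheme $Y$, restriction to the generic point is a bijection
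\[
\colim_{X'} \Hom(X', Y) \longrightarrow Y(F).
\]
It is injective because $Y$ is separated and $X'$ is integral. It is surjective because the closure of the graph of a rational map $X \dashrightarrow Y$ is a modification. Both sides extend to colimit-preserving functors of $Y \in \PSh(\Prop)$, so
\begin{equation}\label{e2}
\colim_{X'} \mc Y(X') \simeq \ev_F(\mc Y).
\end{equation}
Each modification belongs to a square of type (B) in which $A$ and $E$ have smaller dimension than $X$. By induction, $\mc Y(A)$ and $\mc Y(E)$ are contractible, so $\mc Y(X) \to \mc Y(X')$ is an equivalence. The filtered colimit in~\eqref{e2} is therefore $\mc Y(X)$, and it is contractible by~\eqref{e1}.
\end{proof}

\subsection{Excision for \texorpdfstring{$\D$}{D}-modules}

\subsubsection{Recollections}\label{dmod}
On separated finite type schemes, we use the standard formalism of~\cite[Vol.~II, Ch.~4]{GR}. The functor $X \mapsto \D(X)$, $f \mapsto f_*$ is symmetric monoidal. Each $\D(X)$ is self-dual, the dual of $f_*$ is $f^!$, and these functors satisfy base change. The functor $f_*$ is left adjoint to $f^!$ if $f$ is proper, and right adjoint to $f^!$ if $f$ is an open embedding. If $f$ is smooth, then $f_*$ has a left adjoint $f^*$, which is a shift of $f^!$. A closed embedding $i$ with open complement $j$ gives an exact triangle $i_*i^! \to \mathrm{Id} \to j_*j^!$.

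For $X = \lim_n X_n$ in $\sS$, one sets $\D(X) := \lim_n \D(X_n)$, the limit being along $*$-pushforwards. This is a symmetric monoidal functor $\D : \sS \to \cat$, denoted $\mathfrak D^*$ in~\cite[\S3]{Be}. By~\cite[Prop.~4.8.1.10]{HA}, its colimit-preserving extension
\[
\D : \PSh(\sS) \to \cat
\]
is again symmetric monoidal.

\begin{lem}\label{excision}
The functor $\D : \sS \to \cat$ is excisive.
\end{lem}

\begin{proof}
Clearly $\D(\emptyset) = 0$. Let $Q$ be a distinguished square over $X = \lim_n X_n$.

We first reduce to finite type. By~\cite[8.8.2, 8.10.5]{EGA}, after discarding some initial terms of the tower, $Q$ is pulled back from a distinguished square over $X_0$. Let $Q_n$ be the pullback of that square to $X_n$, and let $p_{ln} : X_l \to X_n$ be the transition maps. Passing to left adjoints gives $\D(X) \simeq \colim_n \D(X_n)$ along the $p_{ln}^*$, and the composite $\D(X_n) \to \D(X) \to \D(X_m)$ is $\colim_l\, (p_{lm})_* p_{ln}^*$ \cite[1.7--1.9]{DG}. The same holds at the other corners. By smooth base change, all these functors commute with pushforward along the edges of the squares. Hence $\D(Q) \simeq \colim_n \D(Q_n)$, and we may assume that $X$ is of finite type.

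Fix $\mc C \in \cat$, and put $T(-) := \Fun(\D(-), \mc C) \simeq \D(-) \otimes \mc C$. We must show that the $!$-pullback functor
\[
\rho : T(X) \to T(A) \times_{T(E)} T(X')
\]
is an equivalence. The adjunctions, base change isomorphisms and triangles of~\ref{dmod} survive tensoring with $\mc C$. Let $W := X \smallsetminus A = X' \smallsetminus E$, with the reduced structure. Restrictions to $A$ and $W$ are jointly conservative on $T(X)$, and likewise for $E$ and $W$ on $T(X')$. In particular, $\rho$ is conservative.

Suppose that $Q$ has type (B), and let $g := fi' = if'$. An object of the target of $\rho$ is a triple $(a,b,e)$ with $f'^!a \simeq e \simeq i'^!b$. The left adjoint of $\rho$ sends it to
\[
x := i_*a \sqcup_{g_*e} f_*b.
\]
Since $i^!f_* \simeq f'_*i'^!$, the functor $i^!$ inverts $g_*e \to f_*b$. So the unit $a \to i^!x$ is an isomorphism. It follows that the unit $b \to f^!x$ is an isomorphism on $E$. It is also an isomorphism on $W$, where $i_*a$ and $g_*e$ vanish and $f$ is invertible. Thus the conservative functor $\rho$ has a fully faithful left adjoint, so it is an equivalence.

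In type (Z), the functor $\rho$ has the right adjoint $(a,b,e) \mapsto i_*a \times_{g_*e} f_*b$. The same calculation with the arrows reversed shows that the counit is an isomorphism.
\end{proof}

\section{Applications to the loop group}

From now on, $J$ ranges over $\fin$. Each $\bP_J$ lies in $\sS$. The ind-scheme $\LG$ is a union of objects of $\sS$, namely the preimages of the finite type closed subschemes of the affine Grassmannian. The category $\D(\LG)$ of~\cite[3.4]{Be} is the colimit of their categories of $\D$-modules, and convolution is $*$-pushforward along multiplication. In other words, the monoidal categories and functors in~\ref{intro2} are obtained by applying the functor $\D$ of~\ref{dmod} to the diagram of groups $\bP_J \subset \LG$ in $\PSh(\sS)$.

\subsection{Two classical facts}\label{facts}
Let $\Fl_J$ be the partial affine flag variety of $\bP_J$.
\begin{enumerate}[label=(\roman*)]
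\item The ind-scheme $\Fl_J$ is ind-proper, and $\LG \to \Fl_J$ is a $\bP_J$-torsor which is Zariski-locally trivial. It is trivial over the translates of the big cell; see~\cite[Thm.~2.3.1]{dCHL} and the discussion of ground fields at the end of that paper.
\item For every field $F \supseteq k$, the Bruhat--Tits building of $G$ over $F(\!(t)\!)$ is contractible \cite[\S2.5]{BT}; see also~\cite[Thm.~11.16]{AB}. Since $G$ is simply connected, its facets of type $J$ are indexed by $\LG(F)/\bP_J(F)$, and the face relation is reverse inclusion of cosets.
\end{enumerate}

\subsection{Colimit presentation of \texorpdfstring{$\LG$}{LG}}

\begin{thm}\label{group}
The inclusions $\bP_J \subset \LG$ induce an equivalence $\colim_J \bP_J^\sharp \simeq \LG^\sharp$ in $\alg(\Shv(\sS))$.
\end{thm}

\begin{proof}
Let $F \supseteq k$ be a field. By~\ref{facts}(i), we have $\Fl_J(F) = \LG(F)/\bP_J(F)$. The colimit of a diagram of sets is the nerve of its category of elements, so $\colim_J \Fl_J(F)$ is the barycentric subdivision of the building. It is contractible by~\ref{facts}(ii). Proposition~\ref{criterion} now gives
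\begin{equation}\label{e3}
\colim_J \Fl_J^\sharp \simeq \pt.
\end{equation}

For a presheaf of groups $\Gamma$, let $B\Gamma$ be the presheaf $X \mapsto B(\Gamma(X))$. The fiber of $B\bP_J \to B\LG$ over the base point is the presheaf $X \mapsto \LG(X)/\bP_J(X)$. By~\ref{facts}(i), its natural map to $\Fl_J$ is injective and Zariski-locally surjective, so it becomes an equivalence after sheafification. By Lemma~\ref{topos}, sheafification preserves fibers and colimits in $\Shv(\sS)$ commute with base change. We obtain a cartesian square
\[
\begin{tikzcd}
\colim_J \Fl_J^\sharp \ar[r] \ar[d] & \colim_J\, (B\bP_J)^\sharp \ar[d] \\
\pt \ar[r] & (B\LG)^\sharp.
\end{tikzcd}
\]
The left map is an equivalence by~\eqref{e3}, and the bottom map is an effective epimorphism. Hence the right map is an equivalence~\cite[Lem.~6.2.3.16]{HTT}.

The poset $\fin$ has a least element, so it is contractible. Therefore $(B\LG)^\sharp$ is also the colimit of the $(B\bP_J)^\sharp$ among pointed sheaves. These sheaves are the classifying objects of $\LG^\sharp$ and $\bP_J^\sharp$. In an $\infty$-topos, the classifying object functor from groups to pointed objects is fully faithful~\cite[Lem.~7.2.2.11]{HTT}, so it reflects colimits. Thus $\LG^\sharp$ is the colimit of the $\bP_J^\sharp$ among sheaves of groups. Finally, the inclusion of sheaves of groups into sheaves of monoids preserves colimits, because passing to invertible sections is right adjoint to it.
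\end{proof}

\subsection{Colimit presentation of \texorpdfstring{$\D(\LG)$}{D(LG)}}
It remains to apply $\D$. We record the relevant formal fact.

\begin{lem}\label{algebras}
Let $\mc V$ and $\mc W$ be cocomplete monoidal $\infty$-categories whose tensor products preserve colimits in each variable. If a monoidal functor $\Phi : \mc V \to \mc W$ preserves colimits, then so does $\Phi : \alg(\mc V) \to \alg(\mc W)$.
\end{lem}

\begin{proof}
Geometric realizations of algebras are computed on underlying objects, and the free algebra on $V$ is $\Free(V) = \coprod_{n \ge 0} V^{\otimes n}$ \cite[3.2.3, 4.1.1]{HA}. So $\Phi$ commutes with both constructions. The bar resolution writes any diagram of algebras as a geometric realization of diagrams of the form $c \mapsto \Free(V_c)$, where $(V_c)$ is a diagram in $\mc V$. The colimit of such a diagram is $\Free(\colim_c V_c)$, which $\Phi$ preserves.
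\end{proof}

\begin{thm}\label{main}
The canonical monoidal functor
\[
\colim_{J \in \fin} \D(\bP_J) \to \D(\LG)
\]
is an equivalence, whether the colimit is formed in $\alg(\cat)$ or in $\alg(\prst)$.
\end{thm}

\begin{proof}
Form $\mc M := \colim_J \bP_J$ in $\alg(\PSh(\sS))$, and let $u : \mc M \to \LG$ be the canonical map. By Lemma~\ref{algebras} applied to $(-)^\sharp$, the map $u^\sharp$ is the equivalence of Theorem~\ref{group}. By Lemma~\ref{excision} and $(\star)$, it follows that $\D(u)$ is an equivalence. By Lemma~\ref{algebras} applied to $\D$, the map $\D(u)$ is the functor in the statement, with the colimit formed in $\alg(\cat)$.

For the second assertion, we check that $\alg(\cat) \to \alg(\prst)$ preserves colimits over contractible posets. Viewing a $\Vect$-module as a $\Vect$-bimodule in $\prst$ is a monoidal functor which preserves colimits. Algebras in these bimodules form the $\infty$-category $\alg(\prst)_{\Vect/}$ \cite[Cor.~3.4.1.7]{HA}. So $\alg(\cat) \to \alg(\prst)_{\Vect/}$ preserves all colimits by Lemma~\ref{algebras}. The forgetful functor out of an undercategory preserves colimits with contractible index category, which finishes the proof.
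\end{proof}

\end{document}
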